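\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Finite hearts on Fukaya categories of surfaces]{Finite hearts and stability conditions on Fukaya categories of surfaces}
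\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Takeda's theorem that all Bridgeland stability conditions on the Fukaya category of a fully stopped surface come from flat structures. The main step shows that the heart of a bounded t-structure on this category has finite length as soon as it carries a strictly positive additive function. Any stability condition has such a heart after a rotation, and the flat surface can then be read off from the simple objects. The argument treats all surfaces at once. It does not use the support property, which is therefore automatic for these categories.
\end{abstract}

\maketitle

\section{Introduction}

Bridgeland \cite{Bri} attached to a triangulated category $\cD$ a complex manifold $\Stab(\cD)$ of stability conditions. His deformation theorem gives a way to explore a connected component once one of its points is known, but it says nothing about other components. Complete descriptions, such as those for algebraic curves \cite{Bri,Mac,Oka}, require a separate argument.

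For the partially wrapped Fukaya category $\cF(\Sigma)$ of a graded marked surface, Haiden, Katzarkov and Kontsevich \cite{HKK} identified the moduli space $\cM(\Sigma)$ of marked flat structures with a union of components of $\Stab(\cF(\Sigma))$. They asked whether there are further components, and showed that there are none for the disk and the annulus. In those two cases one can list the classes of indecomposable objects, find a gap in the set of phases, and so reach a stability condition whose heart has finite length.

Takeda \cite{Tak} answered the question for all fully stopped surfaces. His proof, the only earlier one we know of, describes Harder--Narasimhan filtrations by chains of intervals, introduces spaces of relative stability conditions, and establishes cutting and gluing maps for them together with a metric estimate. This reduces the problem to the disk, the annulus and the punctured torus, and the torus needs a further analysis of the distribution of phases.

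Here we obtain a heart of finite length directly, on any fully stopped surface, from a statement about t-structures.

\begin{theorem}\label{thm:finite}
Let $\Sigma$ be fully stopped and let $\cH$ be the heart of a bounded t-structure on $\cF(\Sigma)$. Suppose that some homomorphism $h\colon K_0(\cH)\to\RR$ is positive on all nonzero objects of $\cH$. Then $\cH$ has finite length, it has finitely many simple objects, and these are supported on intervals.
\end{theorem}

The proof is a count of endpoints. An end of a graded curve has a \emph{type}, consisting of a marked interval and an integer, and only finitely many types occur in a given heart. It follows that only finitely many intervals are simple in $\cH$, and the task is to show that the subcategory $\cB$ of objects having none of them as a subquotient is zero. If $\cB$ contains an interval, a general representability theorem provides an object $G\in\cB$ such that $\dim\Hom(-,G)$ counts the ends of one type. The pigeonhole principle then forces $G$ to contain a simple interval, which is absurd. Circles are excluded by an orthogonality argument.

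For all but countably many rotations of a stability condition, the imaginary part of the central charge is a function $h$ as above. Gluing one horizontal strip for each simple object, we recover the main theorem of \cite{Tak}, under weaker hypotheses.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be fully stopped. Every stability condition on $\cF(\Sigma)$ comes from a flat structure, so that $\cM(\Sigma)\to\Stab(\cF(\Sigma))$ is a homeomorphism. This remains true if neither the support property nor local finiteness is required of a stability condition.
\end{theorem}

No result of \cite{Tak} is used, and its cutting and gluing theorem is bypassed rather than reproved. Apart from textbook material, we rely on the foundational results of \cite{HKK} and on two general facts about triangulated categories \cite{BV,LC}, all stated in Section~\ref{sec:background}.

Several ingredients have earlier sources. The plan of passing through a finite heart is the one used for the base cases in \cite{HKK,Tak}. The description of morphisms by intersections is well known \cite{HKK,OPS,Tak}, and we prove the part we need. The object $I$ of Lemma~\ref{lem:injective} is a form of derived injective \cite{GLV}; the use of saturatedness to construct such objects appears in \cite{CSPP}. Section~\ref{sec:flat} is the S-graph construction of \cite[Section 6]{HKK}; see also \cite{Cha} for the relation between finite hearts and dissections in the case of ungraded gentle algebras. What is new is Theorem~\ref{thm:finite}, which replaces the relative theory and all three base cases.

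\section{Background}\label{sec:background}

\subsection{Surfaces, categories and flat structures}
As in \cite{Tak}, we work over a field $\KK$ of characteristic zero, not necessarily algebraically closed. A \emph{fully stopped surface} is a compact oriented surface $\Sigma$ with nonempty boundary, a line field $\eta$, and a finite disjoint union $\MM\subset\partial\Sigma$ of closed \emph{marked intervals} that meets every boundary circle. The components of $\partial\Sigma\setminus\MM$ are the \emph{unmarked intervals}. We may assume that $\Sigma$ is connected. We leave aside the disks with one or two marked intervals, whose categories are $0$ and $D^b(\KK)$ and for which both theorems are trivial.

A \emph{boundary path} is a nonconstant path in $\MM$ with the surface on its right. A full system of graded arcs defines an $A_\infty$-category whose morphisms have a basis of identities and boundary paths, and whose operations come from concatenation and from immersed polygons. The category $\cD=\cF(\Sigma)$ is the homotopy category of twisted complexes over it, and does not depend on the arc system. We write $\Hom^i(X,Y)=\Hom(X,Y[i])$ and $\Hom^*=\bigoplus_i\Hom^i$. There are finitely many boundary paths between the arcs, so $\Hom^*(X,Y)$ is finite-dimensional.

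A \emph{stability condition} is a pair $(Z,\cP)$, with $Z\colon K_0(\cD)\to\CC$, satisfying \cite[Definition 1.1]{Bri}. It is determined by $Z$ and its heart $\cP((0,1])$. Those with the support property form the manifold $\Stab(\cD)$.

\begin{theorem}[\cite{HKK}]\label{thm:HKK}
Let $\Sigma$ be fully stopped.
\begin{enumerate}
\item $\cD$ is generated by finitely many arcs whose endomorphism $A_\infty$-algebra is a finite-dimensional, homologically smooth graded algebra.
\item Isomorphism classes of indecomposable objects of $\cD$ correspond bijectively to isotopy classes of admissible graded curves with an indecomposable local system.
\item There is an isomorphism $K_0(\cD)\cong H_1(\Sigma,\MM;\ZZ_\tau)$ sending each graded arc to its homology class, where $\ZZ_\tau$ is the orientation local system of $\eta$.
\item A marked flat structure defines a stability condition whose central charge is the period map, and in which each graded saddle connection is stable with phase given by its grading. The resulting map $\cM(\Sigma)\to\Stab(\cD)$ is a homeomorphism onto a union of connected components.
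\end{enumerate}
\end{theorem}

See respectively Section~3, Theorem~4.3, Theorem~5.1, and Section~5 (in particular Theorem~5.3) of \cite{HKK}; for (1) see also \cite{LP}. The curves in (2) are homotopically nontrivial immersed intervals with ends on $\MM$ and immersed circles, without teardrops. We call the corresponding indecomposables \emph{interval objects} and \emph{circle objects}. In (4), a marked flat structure is a flat surface with one infinite-angle singularity for each marked interval, together with an identification of its real blow-up with $\Sigma$ minus the closures of the unmarked intervals, and a homotopy from $\eta$ to the horizontal foliation.

\begin{lemma}\label{lem:saturated}
Suppose that $\cD$ has a bounded t-structure. Let $\Phi$ be a contravariant $\KK$-linear cohomological functor from $\cD$ to vector spaces, with $\sum_i\dim\Phi(X[i])<\infty$ for all $X$. Then $\Phi$ is representable.
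\end{lemma}

\begin{proof}
By \cite[Theorem 1.3]{BV}, this holds in any idempotent complete triangulated category that has finite-dimensional spaces $\Hom^*$ and a strong generator. A triangulated category with a bounded t-structure is idempotent complete \cite{LC}. The algebra $A$ of Theorem~\ref{thm:HKK}(1) is a strong generator: its diagonal bimodule is built from $A\otimes A$ by sums, shifts, summands and finitely many cones, and tensoring with $X$ builds $X$ from $A$ with the same number of cones.
\end{proof}

\subsection{Morphisms and ends of curves}
Let $\tilde\Sigma$ be the universal cover of $\Sigma$. Its marked intervals are cyclically ordered, and the free group $\pi_1(\Sigma)$ permutes them freely. An interval object lifts to a graded arc joining two distinct marked intervals, and these determine the arc up to isotopy and shift.

The preimage of a full arc system cuts $\tilde\Sigma$ into a tree of polygons. Any two graded arcs $\alpha,\beta$ lie in a disk made of finitely many of these polygons, and we compute $\Hom^*(\alpha,\beta)$ in the Fukaya category of that disk. The result is as follows.
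\begin{enumerate}
\item[(a)] $\Hom^*(\alpha,\alpha)=\KK\cdot\mathrm{id}$.
\item[(b)] If $\alpha,\beta$ share exactly one marked interval, and the boundary path there runs from $\alpha$ to $\beta$, then this path is a basis of $\Hom^*(\alpha,\beta)$, and $\Hom^*(\beta,\alpha)=0$.
\item[(c)] If $\alpha,\beta$ \emph{cross}, meaning that their four marked intervals are distinct and alternate, then $\Hom^*(\alpha,\beta)$ and $\Hom^*(\beta,\alpha)$ are one-dimensional, in degrees with sum $1$.
\item[(d)] If $\alpha,\beta$ share no marked interval and do not cross, both spaces vanish.
\end{enumerate}
Except in (c), the arcs belong to a common arc system and this is the definition. In (c), join one end of $\alpha$ to the two ends of $\beta$ by arcs $\lambda,\mu$, labelled and graded so that there are boundary paths $\lambda\to\alpha\to\mu$ of degree zero. After a shift, $\beta$ is the cone of $\lambda\to\mu$. Then (b) gives $\Hom^*(\alpha,\beta)=\KK$ in degree $0$ and $\Hom^*(\beta,\alpha)=\KK$ in degree $1$.

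The next lemma is the covering argument of \cite[Section 5.5]{HKK}.

\begin{lemma}\label{lem:cover}
Let $X$ be an interval object with a fixed lift $\alpha$, and let $Y$ be an indecomposable object whose local system has rank $r$. Then
\[
\Hom^*(X,Y)\cong\bigoplus_\beta\Hom^*(\alpha,\beta)^{\oplus r},\qquad
\Hom^*(Y,X)\cong\bigoplus_\beta\Hom^*(\beta,\alpha)^{\oplus r}.
\]
If $Y$ is an interval object, $\beta$ runs over its lifts. If $Y$ is a circle object, $\beta$ runs over a finite family of arcs sharing no marked interval with $\alpha$, the same in both sums. Moreover, if $\End(X)$ is a division algebra then $\End(X)=\KK$.
\end{lemma}

\begin{proof}
The object of a curve is obtained by deforming the curve to a chain of arcs of the arc system, joined by boundary paths \cite[Section 4]{HKK}. The arcs, tensored with the fibres of the local system, are the terms of a twisted complex, and the boundary paths give its differential.

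A boundary path or identity between a term of $X$ and a term of $Y$ lifts uniquely once the chain of $X$ is lifted to that of $\alpha$, and so singles out a lift of the chain of $Y$. Concatenations and immersed polygons lift as well. Hence both morphism complexes split as direct sums over the lifts of $Y$, and on each lift the local system is trivial. This proves the formulas when $Y$ is an interval object.

When $Y$ is a circle object its lifts are infinite chains. Among all their terms, only finitely many share a marked interval with a term of $\alpha$. So only finitely many lifts contribute, and truncating each of them far away in both directions changes neither morphism complex. The truncations are the arcs $\beta$.

For $Y=X$ the splitting is a grading of the finite-dimensional algebra $\End(X)$ by $\pi_1(\Sigma)$, with neutral component $\KK$. As the group is torsion-free, elements of the other components are nilpotent. This gives the last claim.
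\end{proof}

Fix a grading of each marked interval $M$. If graded curves $X,Y$ end at $p,q\in M$, a boundary path from $p$ to $q$ has degree $i_p(X,M)-i_q(Y,M)$, where $i$ is the intersection index.

\begin{definition}
The \emph{type} of an end $p\in M$ of a graded curve $X$ is the pair $(M,-i_p(X,M))$. For an indecomposable object $X$, let $n_t(X)$ be its number of ends of type $t$.
\end{definition}

Thus a boundary path from type $(M,k)$ to type $(M,l)$ has degree $l-k$. The shift $[i]$ takes an end of type $t=(M,k)$ to one of type $t[i]=(M,k-i)$. The sum $\sum_t n_t(X)$ is $2$ for an interval object and $0$ for a circle object.

\begin{lemma}\label{lem:ends}
The following hold in $\cD$.
\begin{enumerate}
\item For each type $t$ there are objects $E_t,E'_t$ such that, for all indecomposable $X$,
\[ \dim\Hom(X,E_t)=\dim\Hom(E'_t,X)=n_t(X). \]
\item If $X,Y$ are non-isomorphic interval objects, then
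\[ \dim\Hom(X,Y)+\dim\Hom(Y,X)\ \ge\ \sum_t n_t(X)\,n_t(Y). \]
\item If $X$ is an interval object and $Y$ is a circle object, then
\[ \dim\Hom^i(X,Y)=\dim\Hom^{1-i}(Y,X)\quad\text{for all } i. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t=(M,k)$, and orient $M$ in the direction of boundary paths. Let $E_t$ be the arc that leaves the terminal end of $M$ and runs along the adjacent unmarked interval, graded so that it leaves $M$ with type $t$. Let $\alpha$ be its lift leaving a given lift $\tilde M$. No arc crosses $\alpha$. Boundary paths on $\tilde M$ run towards $\alpha$, and those at its other end run away from it. By (a)--(d), $\Hom(\beta,\alpha)$ is therefore $\KK$ if $\beta$ has an end of type $t$ on $\tilde M$, and zero otherwise. Each end of $X$ on $M$ lifts to $\tilde M$ in exactly one lift of $X$, so Lemma~\ref{lem:cover} gives the formula. For $E'_t$ use the initial end of $M$.

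(2) Fix a lift $\alpha$ of $X$. An end of $X$ and an end of $Y$ of the same type determine a lift $\beta$ of $Y$ for which these two ends lie on the same marked interval. The other two ends lie on different marked intervals, since otherwise $\alpha=\beta$ as graded arcs and $X\cong Y$. So different pairs of ends give different lifts $\beta$, and by (b) each contributes a morphism of degree zero in one direction.

(3) Only cases (c) and (d) occur in Lemma~\ref{lem:cover}.
\end{proof}

\section{Lemmas about hearts}\label{sec:hearts}

In this section $\cH$ and $h$ are as in Theorem~\ref{thm:finite}. We write $(\cD^{\le0},\cD^{\ge0})$ for the t-structure and $H^0\colon\cD\to\cH$ for its cohomology functor.

\subsection{Simple interval objects}

\begin{lemma}\label{lem:types}
Only finitely many types occur among the ends of interval objects in $\cH$. Up to isomorphism, only finitely many interval objects are simple in $\cH$.
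\end{lemma}

\begin{proof}
Fix a type $t$. For an interval object $X\in\cH$, Lemma~\ref{lem:ends}(1) gives
\[ n_{t[i]}(X)=\dim\Hom(X,E_t[i])=\dim\Hom(E'_t[i],X). \]
Since the t-structure is bounded, the middle term vanishes for $i\ll0$ and the last for $i\gg0$, uniformly in $X$. There are finitely many marked intervals, so the first claim follows. By Lemma~\ref{lem:ends}(2), non-isomorphic simple interval objects have no type in common, which gives the second.
\end{proof}

Let $S_1,\dots,S_n$ be the simple interval objects of $\cH$, where for now $n=0$ is allowed. Let $\cB\subset\cH$ be the Serre subcategory of objects that have no $S_j$ as a subquotient. Our aim is to show that $\cB=0$. The function $h$ is used only in the next lemma.

\begin{lemma}\label{lem:filtration}
Every $X\in\cH$ has a finite filtration in which each factor is one of the $S_j$ or lies in $\cB$.
\end{lemma}

\begin{proof}
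We may assume $n>0$. A finite filtration of $X$ has at most $h(X)/\min_j h(S_j)$ factors among the $S_j$. Take one with as many as possible. Its other factors lie in $\cB$, since otherwise a refinement would have more.
\end{proof}

\subsection{Representing functors on $\cB$}

\begin{lemma}\label{lem:injective}
There are an exact contravariant functor $F$ from $\cH$ to vector spaces, vanishing precisely on $\cB$, and an object $I\in\cD$ with $\Hom(-,I)\cong F\circ H^0$.
\end{lemma}

\begin{proof}
The category $\cH$ embeds fully and exactly in the Grothendieck category $\Ind(\cH)$ \cite[Section 8.6]{KS}. Any subobject in $\Ind(\cH)$ of an object $X\in\cH$ is a directed union of subobjects lying in $\cH$: write it as a filtered colimit of objects of $\cH$ and take their images in $X$. In particular, the $S_j$ remain simple.

Let $J$ be the injective hull of $S=\bigoplus_jS_j$ in $\Ind(\cH)$, and put $F=\Hom(-,J)$. Since $S$ is essential in $J$, the space $F(S_j)=\Hom(S_j,S)$ is nonzero and finite-dimensional. By exactness, $F(X)\neq0$ for $X\notin\cB$. Conversely, the image of a nonzero map $f\colon X\to J$ meets $S$. Then some subobject of $f^{-1}(S)$ lying in $\cH$ maps nontrivially to $S$, and hence onto some $S_j$. Thus $X\notin\cB$.

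By Lemma~\ref{lem:filtration}, $F$ takes finite-dimensional values. As the t-structure is bounded, Lemma~\ref{lem:saturated} applies to $F\circ H^0$.
\end{proof}

\begin{lemma}\label{lem:represent}
Let $E\in\cD$, and suppose that $\Hom^*(-,E)$ does not vanish on $\cB$. Then there are an integer $m$ and a nonzero object $G\in\cB$ such that
\[ \Hom(Y,G)\cong\Hom(Y,E[m])\quad\text{for all }Y\in\cB. \]
\end{lemma}

\begin{proof}
Call $T\in\cD$ a \emph{substitute} if some morphism $T\to E$ induces isomorphisms $\Hom^*(Y,T)\cong\Hom^*(Y,E)$ for all $Y\in\cB$. For instance, $E$ is a substitute. If there is a substitute in $\cD^{\ge m}$, then $\Hom^i(-,E)$ vanishes on $\cB$ for $i<m$. So there is a largest such $m$, and after shifting $E$ we may assume that it is $0$.

Take a substitute $T\in\cD^{\ge0}$ and form a triangle
\[ T'\longrightarrow T\longrightarrow I^{\oplus r}\longrightarrow T'[1] \]
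in which the components of the second map are a basis of $\Hom(T,I)$. By Lemma~\ref{lem:injective}, $\Hom^*(-,I)$ vanishes on $\cB$, so $T'$ is a substitute. Also $\Hom(\cD^{\le-1},I)=0$, so $I\in\cD^{\ge0}$. It follows that $T'\in\cD^{\ge0}$ and that $G=H^0(T')$ is a subobject of $H^0(T)$.

Since $F$ is exact, the restriction $\Hom(T,I)\to\Hom(T',I)=F(G)$ is surjective. It is zero by construction, so $G\in\cB$. If $G$ were zero, $T'$ would be a substitute in $\cD^{\ge1}$, contrary to maximality. Finally, for $Y\in\cB$ we have $\Hom(Y,G)\cong\Hom(Y,T')\cong\Hom(Y,E)$.
\end{proof}

\subsection{Finite length}
A \emph{brick} is an object whose endomorphism ring is a division algebra. Bricks are indecomposable, and there is no nonzero map from a brick to a proper subobject.

We recall the standard fact that every nonzero object of $\cH$ contains a brick. Choose a nonzero subobject $X$ with $\dim\End(X)$ minimal, and suppose that $X$ has a nonzero, non-invertible endomorphism, with image $W$. Composing with $X\twoheadrightarrow W$ and $W\hookrightarrow X$ embeds $\End(W)$ in $\End(X)$ as a subspace that misses the identity. This contradicts minimality.

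\begin{proposition}\label{prop:nointervals}
The category $\cB$ contains no interval object.
\end{proposition}

\begin{proof}
Suppose that it contains one, with an end of type $t$. Apply Lemma~\ref{lem:represent} to $E_t$. We obtain a nonzero $G\in\cB$ and a type $s=t[m]$ such that
\[ \dim\Hom(Y,G)=n_s(Y)\quad\text{for all indecomposable }Y\in\cB. \]
In particular, every brick contained in $G$ has an end, and so is an interval object. Such a brick is not simple, because no $S_j$ lies in $\cB$. It therefore contains a strictly smaller brick, and $G$ contains an infinite strictly descending chain of bricks.

By Lemma~\ref{lem:types}, two members $Y\subsetneq X$ of this chain satisfy $n_u(X)=n_u(Y)$ for all types $u$. We have $\Hom(X,Y)=0$, so $X\not\cong Y$, and Lemma~\ref{lem:ends}(2) gives
\[ \sum_u n_u(Y)^2\ \le\ \dim\Hom(Y,X)\ \le\ \dim\Hom(Y,G)\ =\ n_s(Y). \]
This reads $2\le1$ if the two ends of $Y$ have different types, and $4\le2$ if they have the same type.
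\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $Y\in\cB$. By the definition of $\cB$, and because both objects lie in a heart,
\[ \Hom^i(S_j,Y)=\Hom^i(Y,S_j)=0\quad\text{for } i\le0. \]
By Proposition~\ref{prop:nointervals}, $Y$ is a direct sum of circle objects. Lemma~\ref{lem:ends}(3) therefore extends this vanishing to all $i$.

Let $\cD'$ and $\cD''$ be the triangulated subcategories generated by the $S_j$ and by $\cB$. They are orthogonal in both directions, so the objects $X'\oplus X''$ with $X'\in\cD'$ and $X''\in\cD''$ form a triangulated subcategory. It contains $\cH$ by Lemma~\ref{lem:filtration}, and so equals $\cD$. Hence each indecomposable object lies in $\cD'$ or in $\cD''$.

By Lemma~\ref{lem:ends}(1), all the functors $\Hom^*(-,E_t)$ vanish on $\cD''$, so every interval object lies in $\cD'$. Interval objects generate $\cD$. Thus $\cD'=\cD$, and orthogonality gives $\cB=0$. Lemma~\ref{lem:filtration} now says that every object of $\cH$ has a finite composition series with factors among the $S_j$.
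\end{proof}

\begin{remark}
The hypothesis on $h$ cannot be dropped. The category of a suitably graded annulus is $D^b(\Coh\PP^1)$, and the heart $\Coh\PP^1$ does not have finite length.
\end{remark}

\section{From finite hearts to flat surfaces}\label{sec:flat}

We keep $\cH$ and its simple objects $S_1,\dots,S_n$. By Theorem~\ref{thm:finite}, their classes form a basis of $K_0(\cD)$.

\begin{lemma}\label{lem:dissection}
The $S_j$ are represented by disjoint embedded graded arcs $\gamma_j$, and every boundary path between ends of these arcs has positive degree. The arcs cut $\Sigma$ into disks, each containing exactly one unmarked interval.
\end{lemma}

\begin{proof}
By Schur's lemma and the last claim of Lemma~\ref{lem:cover}, the morphisms of degree $\le0$ among the $S_j$ are spanned by the identities. In the decomposition of Lemma~\ref{lem:cover}, all contributions of kinds (b) and (c) therefore have positive degree. Two positive integers cannot have sum $1$, so no two lifts cross.

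Collapse the marked intervals to ideal points and choose a hyperbolic metric with geodesic boundary. The geodesic representatives of the $S_j$ are distinct, since no $S_j$ is a shift of another. They are embedded and disjoint, since their lifts do not cross. Truncating at the ideal points gives the arcs $\gamma_j$. Each boundary path between them is a contribution of kind (b), so it has positive degree.

Put $\Gamma=\MM\cup\bigcup_j\gamma_j$, and use coefficients in $\ZZ/2$. The homology of $(\Sigma,\MM)$ is concentrated in degree one. Reducing Theorem~\ref{thm:HKK}(3) modulo $2$ shows that the $\gamma_j$ are a basis of it. Thus $H_*(\Gamma,\MM)\to H_*(\Sigma,\MM)$ is an isomorphism, and $H_*(\Sigma,\Gamma)=0$. Let $R$ be a component of $\Sigma$ cut along the arcs, and let $U$ be the union of its unmarked intervals. Excision gives $H_*(R,\partial R\setminus U)=0$, and Lefschetz duality gives $H^*(R,U)=0$. So $R$ has the cohomology of $U$. Hence $U$ is a single interval and $R$ is a disk.
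\end{proof}

\begin{proposition}\label{prop:flat}
Let $\sigma$ be a stability condition with heart $\cH$, such that the numbers $z_j=Z(S_j)$ have positive imaginary part. Then $\sigma$ comes from a marked flat structure.
\end{proposition}

\begin{proof}
\emph{The flat surface.} For each $j$ take the strip $\{0\le\Imag w\le\Imag z_j\}\subset\CC$, with base points $0$ and $z_j$ on its boundary lines. Label these two lines by the types of the two ends of $\gamma_j$. No type is used twice, since boundary paths have positive degree. For every unused type take a closed upper half-plane with base point $0$, and label its boundary line by that type.

Each type now labels exactly one line. The base point divides this line into a first and a second ray, named so that turning counterclockwise from the first to the second sweeps through the adjacent strip or half-plane. For all $M$ and $k$, glue the second ray of type $(M,k)$ isometrically to the first ray of type $(M,k+1)$. The gluing maps have the form $w\mapsto\pm w+c$. We obtain a flat surface with one infinite-angle singularity for each marked interval $M$, in which the segments $[0,z_j]$ are saddle connections.

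\emph{The marking.} A boundary path from type $(M,k)$ to type $(M,l)$ has degree $l-k$, which is positive. So the counterclockwise order of the segments at a singularity is the order of the ends of the $\gamma_j$ along the corresponding marked interval. The segments and the arcs therefore form the same ribbon graph, with the same linear order at each vertex.

Cutting along the segments leaves chains of half-strips and half-planes glued along rays. A closed chain would correspond to a boundary circle of the cut surface $\Sigma$ with no unmarked interval, which Lemma~\ref{lem:dissection} excludes. Each chain is thus infinite in both directions, and its real blow-up is a disk with one side removed. These disks match the disks of Lemma~\ref{lem:dissection} side by side. This identifies the real blow-up of the flat surface with $\Sigma$ minus the closures of the unmarked intervals, and takes $[0,z_j]$ to $\gamma_j$.

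\emph{The grading.} Grade $[0,z_j]$ with respect to the horizontal foliation by $\phi_j=\arg(z_j)/\pi\in(0,1)$. The angle from an end of $\gamma_i$ of type $(M,k)$ to an end of $\gamma_j$ of type $(M,l)$, with $l>k$, is $\vartheta=\pi(l-k+\phi_j-\phi_i)$. In the flat grading, the boundary path between them has degree
\[ \phi_i-\phi_j+\vartheta/\pi=l-k, \]
the same as its degree with respect to $\eta$. Along each $\gamma_j$, the two gradings determine a homotopy from $\eta$ to the horizontal foliation. The equality of degrees says that these homotopies extend over $\Gamma$. They then extend over $\Sigma$, which deformation retracts onto $\Gamma$ by Lemma~\ref{lem:dissection}.

We have constructed a marked flat structure in which $S_j$ is a saddle connection of phase $\phi_j$ and period $z_j$. By Theorem~\ref{thm:HKK}(4), the associated stability condition has central charge $Z$, and its heart contains the $S_j$ and hence $\cH$. Nested hearts of bounded t-structures coincide, so this stability condition is $\sigma$.
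\end{proof}

\section{Conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma=(Z,\cP)$ be any stability condition on $\cD$. The group $K_0(\cD)$ is countable, so only countably many phases occur, and we can choose $\theta\in\RR$ with $\cP(\theta)=0$. The rotated stability condition
\[ \sigma_\theta=\bigl(e^{-i\pi\theta}Z,\ \cP(\,\cdot+\theta)\bigr) \]
has heart $\cH=\cP((\theta,\theta+1))$, and $h=\Imag(e^{-i\pi\theta}Z)$ is positive on the nonzero objects of $\cH$. By Theorem~\ref{thm:finite} and Proposition~\ref{prop:flat}, $\sigma_\theta$ comes from a flat structure. In particular it has the support property, and so do all of its rotations. These rotations join $\sigma_\theta$ to $\sigma$ by a path in $\Stab(\cD)$. By Theorem~\ref{thm:HKK}(4), $\sigma$ comes from a flat structure as well, and $\cM(\Sigma)\to\Stab(\cD)$ is a homeomorphism.
\end{proof}

\subsection{Further directions}
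The question of \cite{HKK} also concerns surfaces with entirely marked boundary circles, which correspond to conical points of finite angle. These lie outside the scope of both \cite{Tak} and this paper. Their categories have infinite-dimensional spaces $\Hom^*$, so Lemma~\ref{lem:saturated} is not available. Moreover, flat surfaces of finite area give hearts that do not have finite length \cite{HKK}, so the conclusion of Theorem~\ref{thm:finite} would itself have to be modified.

\end{document}
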